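\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,natbib}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\Fh}{\widehat F}

\title{Turning Surrogates into Labels:\\ Distribution Alignment in Total Variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Prediction-powered inference and distribution-aligned $M$-estimation measure the value of a surrogate by an effective sample size, which describes the variance of a regular estimator. We show that, for categorical outcomes, this sample size can be delivered as an actual sample. Suppose that a fraction $a$ of the units is labeled, and let $\rho(x)$ be the smallest canonical correlation between label and surrogate at covariate value $x$. We construct synthetic data that are asymptotically indistinguishable, in total variation, from real data labeled at any rate uniformly below $a/\{1-(1-a)\rho^2(x)\}$. Every statistical procedure, regular or not, can therefore be run on the enlarged sample without correction. The surrogate may be arbitrary, and the first step needs no convergence rate or no-bias condition. The labeling rate is sharp: above it, the worst-case error of every method tends to one. With $d$ continuous covariates, the class probabilities must have smoothness greater than $d/2$, and this threshold is also sharp. With finitely many covariate values, the error is exponentially small. The main tool is a converse to the Cram\'er--Rao inequality that turns unbiased estimates with unknown distributions into data. It rests on the positivity of certain permanents with signed entries.

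\medskip\noindent
\textbf{Keywords}: distribution alignment; surrogate outcomes; prediction-powered inference; synthetic data; sample amplification; Le Cam deficiency; permanents
\end{abstract}

\section{Introduction}

\subsection{Motivation}

A researcher with a few human labels and many labels from a language model would like to merge them into one larger data set and analyze it with standard tools. This is regarded as unsafe. Raw surrogates are biased, and labels imputed from a fitted model carry estimation error that ordinary standard errors ignore. The accepted remedy is to change the analysis, as in the work on missing data \citep{RRZ}, validation samples \citep{CHT} and prediction-powered inference (PPI; \citealp{PPI,JLZ}). See \citet{DR} for a survey. The gain is often reported as the number of human labels that would give the same variance \citep{BHL,CGL}.

\citet{FLMP} move toward a single reusable object. Their distribution-aligned (DA) estimator learns the conditional law of the label given covariates and surrogate, and then pairs that law with any loss. The guarantee concerns regular $M$-estimators. It needs a no-bias condition or a debiasing step, together with its own variance formula. It does not cover a maximum score estimator, a shape-constrained regression, or a workflow with model selection.

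This paper asks whether the alignment can be completed. Can labels and surrogates be converted into a larger sample whose \emph{joint} law is that of real data? If so, how large can the sample be?

\subsection{Model, Sampler, and Contributions}

Each of $n$ units has covariates $X$, a categorical label $Y$ and a surrogate $\widehat Y$. Write $V=(X,\widehat Y)$. We always observe $V$, and we observe $Y$ with probability $a$. Define
\begin{equation}\label{eq:rate}
\rho^2(x)=\min_{f}\frac{\Var\{\E[f(Y)\mid V]\mid X=x\}}{\Var\{f(Y)\mid X=x\}},
\qquad
\pi^*(x)=\frac{a}{1-(1-a)\rho^2(x)},
\end{equation}
where $f$ ranges over nonconstant functions. For a binary label, $\rho^2(x)$ is the conditional $R^2$ of the surrogate. We make three contributions.

First, we show that the surrogate can be exchanged for a higher labeling probability (Theorem~\ref{thm:main}). For any continuous $\pi$ uniformly below $\pi^*$, our sampler produces data whose total variation distance from real data labeled with probability $\pi(X)$ tends to zero. Limit laws, coverage probabilities, power and high-probability error bounds all transfer from the larger real sample.

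Second, we show that the result is sharp in two respects (Theorem~\ref{thm:converse}). No method can exceed $\pi^*$. If the class probabilities $\Pp(Y=y\mid X=x)$ are only known to have smoothness $s\le d/2$, no method can even exceed $a$, as long as the surrogate leaves every class possible.

Third, we prove a general sampling theorem (Theorem~\ref{thm:sampler}). The Cram\'er--Rao inequality limits the precision of unbiased estimates computed from a sample. We show that, locally in a linear family, unbiased estimates that beat this limit can be turned into such a sample. The error is exponentially small, and the sampler need not know the distribution of the estimates.

\subsection{Related Literature}

Our paper is related to three lines of work: (i) inference with surrogates, (ii) comparison of experiments, and (iii) signed kernels and permanents.

The efficient variance for a regular parameter is given by \citet{RRZ} and \citet{CHT}, and it is attained by \citet{JLZ} and \citet{FLMP}. Our pseudo-outcomes are the usual augmented inverse probability weighted ones from this literature. The task-agnostic method of \citet{ML} reuses existing software, but it combines asymptotically normal summary statistics. These results all concern estimators of particular parameters.

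The error we study is a deficiency in the sense of \citet{LC86}. \citet{LC74} examined the information in additional observations. \citet{AGSV,AGHSV} developed sample amplification, which enlarges a sample up to a small total variation error. Without side information, vanishing error allows only a vanishing relative enlargement in regular models. Surrogates allow a constant factor. In a fixed parametric model for $(V,Y)$, a qualitative result of this kind can be obtained from Le Cam's Gaussian approximations. Nonparametric equivalence theorems \citep{BL,GN,Reiss} assume a specified family of noise distributions. Here the noise depends on an unrestricted surrogate. We know of no earlier amplification theorem in this setting. The threshold $d/2$ is familiar from equivalence theory, and our lower bounds follow the sign-guessing idea of \citet{BZ}.

\citet{LBP} construct reductions between models by taking the positive part of a signed kernel, and we use that device. Our signed kernel is the symmetric unbiased estimator \citep{Halmos} of a likelihood. Simulation from an unknown parameter is also the subject of Bernoulli factories \citep{KO}. \citet{McC} gave a determinantal approximation for permanents of doubly stochastic matrices, and \citet{HNW} used complex integral representations to bound related permanents. Lemma~\ref{lem:positive} adapts these ideas to low-rank matrices with entries of both signs.

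\subsection{Organization and Notation}

Section~\ref{sec:method} describes the sampler and gives examples. Section~\ref{sec:theory} states the main results. Section~\ref{sec:compare} compares them with existing proposals, and Section~\ref{sec:conclusion} concludes. The proofs are in the appendix.

We write $\|\cdot\|$ for the Euclidean norm, $\preceq$ for the positive semidefinite order, and $\TV(P,Q)=\sup_A|P(A)-Q(A)|$. The H\"older norm $\|\cdot\|_{C^s}$ bounds the derivatives up to order $\lceil s\rceil-1$, and the H\"older constants of the highest ones with exponent $s-\lceil s\rceil+1$. For a conditional law $F$ of the label, $Ff(v)=\sum_yf(y)F(y\mid v)$. The constants $c$ and $C$ may change from line to line.

\section{Distributional Alignment of the Whole Sample}\label{sec:method}

\begin{assumption}[Sampling Scheme]\label{as:sampling}
The triples $(X_i,\widehat Y_i,Y_i)$, $i\le n$, are i.i.d.\ with law $P$. The label lies in $\{1,\dots,J\}$, $J\ge2$, and the surrogate lies in any standard Borel space. The indicators $D_i$ are i.i.d.\ Bernoulli with known mean $a\in(0,1)$, independent of the triples. We observe $(V_i,D_i,D_iY_i)_{i\le n}$.
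\end{assumption}

The surrogate may contain several predictions, or the raw text itself. The vector $X$ contains only the covariates needed in the later analysis. Let $F_0(y\mid v)=\Pp(Y=y\mid V=v)$ and $\nu_y(x)=\Pp(Y=y\mid X=x)$.

For a labeling probability $\pi(\cdot)$, the \emph{target law} $T_n(P,\pi)$ is the law of
\[
(X_i,D_i^*,D_i^*Y_i)_{i\le n},
\]
where, given all the triples, the $D_i^*$ are independent Bernoulli variables with means $\pi(X_i)$. The target contains real labels and no surrogates. When $\pi$ is constant, its labeled units form an i.i.d.\ sample of $(X,Y)$ of size about $\pi n$. A \emph{sampler} is a randomized map from the observed data to data of this form.

For any conditional law $F$, put
\[
R_F^2(x)=1-\max_f\frac{\E[\{f(Y)-Ff(V)\}^2\mid X=x]}{\Var\{f(Y)\mid X=x\}},
\qquad \pi_F(x)=\frac a{1-(1-a)R_F^2(x)} .
\]
Then $\pi_F\le\pi_{F_0}=\pi^*$. The pseudo-outcome $Z_f=Ff(V)+(D/a)\{f(Y)-Ff(V)\}$ has conditional mean $\E[f(Y)\mid X]$ whatever $F$ is, and
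\begin{equation}\label{eq:pseudo}
\begin{aligned}
\Var(Z_f\mid X)&=\Var\{f(Y)\mid X\}+\frac{1-a}a\,\E[\{f(Y)-Ff(V)\}^2\mid X]\\
&\le\frac{\Var\{f(Y)\mid X\}}{\pi_F(X)} .
\end{aligned}
\end{equation}
So one pseudo-outcome is at least as precise as $\pi_F(X)$ real labels. The task is to pass from this statement about two moments to a statement about the whole law.

\subsection{A New Sampler via Permanents}\label{sec:perm}

Let $\mu_1,\dots,\mu_m$ be probability measures with product $\mu$. Let $b_j$ be bounded $\R^q$-valued functions with $\int b_j\,d\mu_j=0$. We want a draw from
\begin{equation}\label{eq:Q}
Q_\theta(dy)=\prod_{j=1}^m\{1+\theta^\top b_j(y_j)\}\,\mu_j(dy_j),
\end{equation}
where $\theta$ is unknown. We are given independent unbiased estimates $U_1,\dots,U_m$ of $\theta$. For vectors $u_i,v_j\in\R^q$, define the normalized permanent
\[
H(u,v)=\frac1{m!}\sum_{\sigma}\prod_{i=1}^m\bigl(1+u_i^\top v_{\sigma(i)}\bigr),
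\]
where $\sigma$ ranges over permutations. Write $b(y)=(b_j(y_j))_{j\le m}$.

The function $y\mapsto H(U,b(y))$ integrates to one under $\mu$, and its expectation is exactly $dQ_\theta/d\mu$. If it were nonnegative, a draw from it would have exactly the law $Q_\theta$. Its factors can be negative, however. The \emph{permanent sampler} draws $y$ from the $\mu$-density proportional to the positive part $H(U,b(y))^+$. We show that averaging over permutations removes almost all negative mass once the $U_i$ are more precise than the Cram\'er--Rao bound for \eqref{eq:Q}.

\subsection{The Aligned Sample}\label{sec:algorithm}

The construction has three tuning constants: a pilot fraction $\eta$, a batch size $L$, and a cell size constant $A$. For covariates in $[0,1]^d$ and smoothness $s$, the \emph{cells} are the cubes of a grid with side
\[
h=1\big/\bigl\lfloor\{n/(A\log n)\}^{1/d}\bigr\rfloor ,
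\]
and polynomials have degree less than $s$. For discrete covariates, the cells are the values of $X$, and polynomials are constants.

The first $\lceil\eta n\rceil$ units form the pilot. Let $\Fh$ be any conditional law computed from the pilot or from external data. Draw $D_i^*\sim\text{Bernoulli}(\pi(X_i))$ independently for all $i\le n$, and call unit $i$ \emph{selected} if $D_i^*=1$. Then carry out the following steps in each cell.

\begin{enumerate}
\item \emph{Coordinates.} Let $p$ be the vector of class frequencies among the labeled pilot units of the cell. Choose $\varphi:\{1,\dots,J\}\to\R^{J-1}$ with mean zero and identity covariance under $p$. Let $\psi(x)$ be a basis of the polynomials that is orthonormal for the empirical distribution of all covariates in the cell.
\item \emph{Batches.} Split the non-pilot units of the cell into consecutive batches of size $L$, dropping any remainder. Retain a batch if its Gram matrix satisfies $L^{-1}\sum\psi(X_i)\psi(X_i)^\top\succeq(1-\eta)I$. In each retained batch, regress
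\[
Z_i=\Fh\varphi(V_i)+(D_i/a)\{\varphi(Y_i)-\Fh\varphi(V_i)\}
\]
on $\psi(X_i)$ by least squares. Call the stacked coefficient vectors $\widehat\theta_1,\dots,\widehat\theta_M$.
\item \emph{Inputs.} Let $m$ be the number of selected units in the cell, and let $\tau=(1-\eta)M/m$. For $i=1,\dots,m$, toss an independent coin with success probability $\tau$. On success, set $U_i$ equal to the next unused $\widehat\theta_l$ divided by $\tau$. Otherwise set $U_i=0$.
\item \emph{Labels.} Draw the labels $Y_j^*$ of the selected units from the permanent sampler with $\mu_j=p$ and $b_j(y)=\psi(X_j)\otimes\varphi(y)$.
\end{enumerate}

If a step cannot be carried out, all selected units of that cell receive label $1$. The \emph{aligned sample} is $(X_i,D_i^*,D_i^*Y_i^*)_{i\le n}$. We denote its law by $\widehat T_n(P,\pi)$.

\subsection{Illustrative Examples}

\begin{example}[Binary Annotation]
Suppose that the two classes are equally likely, and that the surrogate reports either class correctly with probability $0.9$. Then $\rho^2=0.64$. With $a=0.1$, formula \eqref{eq:rate} gives $\pi^*\approx0.236$, so the labeled sample can be enlarged by a factor of about $2.36$. As $a\to0$ the factor approaches $2.78$. At accuracy $0.95$ it approaches $5.26$.
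\end{example}

\begin{example}[Nonregular $M$-Estimation]
The maximum score estimator converges at the cube-root rate and has no influence function \citep{KP}. Compute it from an aligned sample with constant $\pi$. Under the conditions of Corollary~\ref{cor:iid}, its limit theorem and any valid confidence procedure carry over with $\pi n$ in place of $an$. The scale of its error falls by the factor $(a/\pi)^{1/3}$.
\end{example}

\begin{example}[Conjoint Analysis]
Let $X$ index one of $k$ choice tasks, let $Y$ be the human choice, and let $\widehat Y$ be the choice of a language model. Under Theorem~\ref{thm:main}(ii), the aligned sample can be passed to any choice model or specification search. The number of tasks may be as large as a small multiple of $n/\log n$.
\end{example}

\section{Main Theoretical Results}\label{sec:theory}

\subsection{Regularity Conditions}

\begin{assumption}[Covariates and Class Probabilities]\label{as:regular}
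For a constant $B$, we have $\nu_y(x)\ge1/B$ and $1/B\le\pi(x)\le1$ for all $x,y$. One of the following holds.
\begin{enumerate}[label=(\roman*)]
\item $X$ has a density on $[0,1]^d$ with values in $[1/B,B]$, $\max_y\|\nu_y\|_{C^s}\le B$, and $\pi$ is continuous.
\item $X$ takes $k$ values, each with probability at least $1/(Bk)$.
\end{enumerate}
\end{assumption}

\begin{assumption}[First-step Consistency]\label{as:first}
With the expectation taken over a new observation,
\[
\operatorname*{ess\,sup}_x\ \E\bigl[\|\Fh(\cdot\mid V)-F_0(\cdot\mid V)\|^2\mid X=x\bigr]=o_{\Pp}(1).
\]
\end{assumption}

Assumption~\ref{as:regular} places no restriction on the surrogate, and no smoothness on the covariate density. Assumption~\ref{as:first} is used only to reach the optimal rate $\pi^*$. A misspecified first step is valid at its own rate $\pi_{\Fh}$.

Assumption~\ref{as:first} involves no rate of convergence. It can be met whenever $V$ has compact Euclidean support on which $F_0$ is continuous. To see this, take the class frequencies in the smallest closed ball around $v$ that contains $\sqrt n$ labeled pilot units. The radii tend to zero uniformly on the support. Balls pick out polynomially many subsets of the pilot, so Hoeffding's inequality controls the noise uniformly.

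\subsection{Approximation in Total Variation}

We begin with the permanent sampler. Its inputs need only be conditionally unbiased.

\begin{theorem}[From Unbiased Estimates to Data]\label{thm:sampler}
Fix $q$, $B_0$ and $\alpha,\beta>0$ with $\alpha\beta<1$. There are constants $c_0,c,C>0$, depending only on these numbers, with the following property. Suppose that $\|b_j\|\le B_0$, $\|U_i\|\le B_0$ and
\[
\frac1m\sum_{j=1}^m\int b_jb_j^\top d\mu_j\preceq\alpha I .
\]
Suppose that the $U_i$ are adapted to a filtration $(\mathcal F_i)$ and that, for a fixed $\theta$ with $\|\theta\|\le c_0$,
\[
\E[U_i\mid\mathcal F_{i-1}]=\theta,\qquad \E[U_iU_i^\top\mid\mathcal F_{i-1}]\preceq\beta I .
\]
Then the law of the output of the permanent sampler is within $Ce^{-cm}$ of $Q_\theta$ in total variation.
\end{theorem}

The first display bounds the Fisher information per output at $\theta=0$. Thus $\alpha\beta<1$ says that the inputs beat the Cram\'er--Rao bound. The exponential error lets us work in cells with only $O(\log n)$ observations, and this gives the main result.

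\begin{theorem}[Surrogates into Labels]\label{thm:main}
Suppose that Assumptions~\ref{as:sampling} and~\ref{as:regular} hold. Fix $\epsilon\in(0,1)$, and let $\mathcal A_n$ be the event that $\pi(x)\le(1-\epsilon)\pi_{\Fh}(x)$ for $P_X$-almost every $x$. The tuning constants can be chosen so that the following bounds hold.
\begin{enumerate}[label=(\roman*)]
\item For continuous covariates and $n\ge2$,
\[
\TV\{\widehat T_n(P,\pi),T_n(P,\pi)\}\le Cn^{1/2-s/d}(\log n)^{s/d}+\Pp(\mathcal A_n^c).
\]
\item For discrete covariates,
\[
\TV\{\widehat T_n(P,\pi),T_n(P,\pi)\}\le Cke^{-cn/k}+\Pp(\mathcal A_n^c).
\]
\end{enumerate}
All constants, including the tuning constants, depend only on $a,J,B,\epsilon$ and, in case (i), on $d$, $s$ and the modulus of continuity of $\pi$.
\end{theorem}

\begin{corollary}[The Effective Sample Size Is Attained]\label{cor:iid}
Suppose that Assumptions~\ref{as:regular} and~\ref{as:first} hold, with $s>d/2$ in the continuous case and $k$ fixed in the discrete case.
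\begin{enumerate}[label=(\roman*)]
\item Under Assumption~\ref{as:sampling}, if $\operatorname{ess\,sup}\pi/\pi^*<1$, then $\TV\{\widehat T_n(P,\pi),T_n(P,\pi)\}\to0$ for suitable tuning constants.
\item Suppose instead that we have independent samples of $n_L$ labeled and $n_U$ unlabeled units from $P$, with $n_L\to\infty$ and $n_L/n_U\to r\in[0,\infty)$. Let
\[
0<\kappa<\Bigl(1-\frac{\operatorname{ess\,inf}_x\rho^2(x)}{1+r}\Bigr)^{-1}.
\]
Then one can generate $\lfloor\kappa n_L\rfloor$ pairs whose joint law is within $o(1)$, in total variation, of that of i.i.d.\ copies of $(X,Y)$.
\end{enumerate}
\end{corollary}

\begin{remark}[What Transfers]
Any event, such as coverage by an interval or rejection by a test, has the same probability under aligned and real data, up to the bound in Theorem~\ref{thm:main}. The analysis can be chosen after the aligned sample has been released. These probabilities average over the original data, as usual in frequentist inference. The aligned sample replaces the original labels and surrogates, and it must not be pooled with them. A separate hold-out sample may be used to choose $\pi$, in which case the theorem applies conditionally on it.
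\end{remark}

\subsection{Sharpness}

Consider continuous covariates. Let $\mathcal U_\delta(P)$ be the set of laws $P'$ that have the same $X$-marginal as $P$ and satisfy
\[
|dP'/dP-1|\le\delta,\qquad\max_y\|\nu'_y-\nu_y\|_{C^s}\le\delta .
\]
Define the local minimax error
\[
\mathfrak d_n(\delta)=\inf_{\text{samplers}}\ \sup_{P'\in\mathcal U_\delta(P)}
\TV\{\text{law of the output under }P',\,T_n(P',\pi)\}.
\]
The samplers in this infimum may use knowledge of the center $P$.

\begin{theorem}[Sharp Rate and Sharp Smoothness]\label{thm:converse}
Suppose that Assumptions~\ref{as:sampling} and~\ref{as:regular}(i) hold.
\begin{enumerate}[label=(\roman*)]
\item If $s>d/2$ and $\operatorname{ess\,sup}\pi/\pi^*<1$, then $\mathfrak d_n(\delta)\to0$ for all small $\delta>0$.
\item If $\pi>\pi^*$ on a set of positive measure, then $\mathfrak d_n(\delta)\to1$ for every $s$ and every $\delta>0$.
\item Suppose that $F_0$ is bounded away from zero and that $\pi(x)>a$ for some $x$. Let $\delta>0$. If $s<d/2$, then $\mathfrak d_n(\delta)\to1$. If $s=d/2$, then $\liminf_n\mathfrak d_n(\delta)>0$.
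\end{enumerate}
\end{theorem}

Any $\pi\le a$ is attained exactly by hiding labels at random. Part (iii) therefore says that, for $s\le d/2$, an imperfect surrogate does not raise the attainable labeling rate at all. It still reduces the variance of regular estimators, by \eqref{eq:pseudo}.

\section{Comparisons with Existing Proposals}\label{sec:compare}

\subsection{Prediction-Powered Inference and DA Estimation}

Let $S=S(X,Y)$ be the score of an $M$-estimation problem at the true parameter. With normalization by the total sample size, the efficient score variance of \citet{JLZ} and \citet{FLMP} is
\begin{equation}\label{eq:eff}
\Var(S)+\frac{1-a}a\,\E\Var(S\mid V).
\end{equation}
In the target experiment, the efficient score variance \citep{RRZ} is
\[
\Var\{\E(S\mid X)\}+\E\bigl[\Var(S\mid X)/\pi(X)\bigr].
\]
For a binary label, $\E[\Var(S\mid V)\mid X]=\{1-\rho^2(X)\}\Var(S\mid X)$ for every $S$. The two variances are then equal at $\pi=\pi^*$. Hence, when $\pi^*$ is continuous, one aligned sample retains the benchmark \eqref{eq:eff} for all losses at once, up to a factor arbitrarily close to one. If $\rho$ is constant, the ordinary $M$-estimator with its textbook standard errors suffices.

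With more than two classes, $\pi^*$ is set by the contrast that the surrogate predicts least well. An estimator designed for another contrast can be more precise. By Theorem~\ref{thm:converse}(ii), no sampler of complete labels avoids this limit. One can also apply the results to a coarser label, which has a weakly larger $\rho$.

\subsection{Imputation and Agentic Economic Modeling}

Simulated DA draws labels independently from a fitted law, and agentic economic modeling \citep{AEM} uses fitted choice probabilities. To see why independent draws do not behave like real data, draw $m$ binary labels independently with an estimated mean $\widehat\nu$. Their average has variance
\[
\E[\widehat\nu(1-\widehat\nu)]/m+\Var(\widehat\nu).
\]
The second term is not negligible when $m$ is of order $n$. Multiple imputation \citep{Rubin} accounts for such extra variation by changing the standard errors. The permanent sampler instead draws dependent labels. Their conditional dispersion is smaller than that of real labels, and the estimation error supplies the remainder.

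\section{Conclusion}\label{sec:conclusion}

For categorical outcomes, a surrogate can be exchanged for labels at the rate \eqref{eq:rate}, and at no better rate. The exchange is valid for every subsequent analysis. With continuous covariates and an imperfect surrogate, it is possible exactly when the class probabilities have smoothness above $d/2$.

The results have three limitations. Labeled and unlabeled units must come from the same population. Continuous outcomes are covered only after grouping them into finitely many classes. Finally, we have not optimized the constants or studied finite-sample performance. In the continuous case each cell contains $O(\log n)$ units with high probability, so enumerating label vectors and computing permanents by inclusion--exclusion takes polynomial time. The degree of that polynomial can be large.

\appendix
\section{Proof of Main Results}

\subsection{The Permanent Sampler}

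Let $d\zeta$ be Lebesgue measure on $\mathbb C^q$, scaled so that $\int e^{-\|\zeta\|^2}d\zeta=1$. We use the identity
\begin{equation}\label{eq:integral}
H(u,v)=\frac{(m+q)!}{m!}\int
\frac{\prod_{i}(1+u_i^\top\zeta)\prod_{j}(1+v_j^\top\bar\zeta)}{(1+\|\zeta\|^2)^{m+q+1}}\,d\zeta .
\end{equation}
To verify it, let $u_{[\ell]}$ and $v_{[\ell]}$ be the coefficients of the monomial $\zeta^\ell$ in $\prod_i(1+u_i^\top\zeta)$ and $\prod_j(1+v_j^\top\zeta)$. Expand each factor of $H$ into its $q+1$ terms. This gives each row and each column one of $q+1$ colors. Two colorings with the same counts $(m-|\ell|,\ell)$ are matched by $\ell!\,(m-|\ell|)!$ permutations. Hence
\[
H(u,v)=\sum_{|\ell|\le m}\frac{\ell!\,(m-|\ell|)!}{m!}\,u_{[\ell]}v_{[\ell]} .
\]
In \eqref{eq:integral}, distinct monomials are orthogonal. The Dirichlet integral
\begin{equation}\label{eq:dirichlet}
\int\frac{|\zeta^\ell|^2}{(1+\|\zeta\|^2)^{m+q+1}}\,d\zeta=\frac{\ell!\,(m-|\ell|)!}{(m+q)!}
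\end{equation}
then gives the same sum.

Write $\bar u=m^{-1}\sum_iu_i$ and $S_u=m^{-1}\sum_iu_iu_i^\top$, and similarly for $v$.

\begin{lemma}[Positivity]\label{lem:positive}
For every $q$, $B_0$ and $\varepsilon\in(0,1)$, there are $\delta_0>0$ and $m_0$ such that $H(u,v)>0$ whenever $m\ge m_0$ and
\[
\|u_i\|,\|v_j\|\le B_0,\qquad \|\bar u\|,\|\bar v\|\le\delta_0,\qquad S_u,S_v\preceq(1-\varepsilon)I .
\]
\end{lemma}

\begin{proof}
\emph{Step 1.} Suppose first that $\bar u=\bar v=0$. By the inequality of arithmetic and geometric means,
\[
\prod_i|1+u_i^\top\zeta|^2\le\Bigl(\frac1m\sum_i|1+u_i^\top\zeta|^2\Bigr)^m
\le\{1+(1-\varepsilon)\|\zeta\|^2\}^m,
\]
and the same bound holds for $v$. So the integrand in \eqref{eq:integral} has modulus at most
\[
\exp\{-\tfrac12\varepsilon m\min(\|\zeta\|^2,1)\}\,(1+\|\zeta\|^2)^{-q-1}.
\]
The region $\|\zeta\|>1$ contributes $O(m^qe^{-\varepsilon m/2})$ to $H$. In the remaining region put $\zeta=z/\sqrt m$. The constant in front becomes $(m+q)!/(m!\,m^q)\to1$, and the integrand is dominated by $e^{-\varepsilon\|z\|^2/2}$. For bounded $z$,
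\[
\sum_i\log(1+u_i^\top z/\sqrt m)=-\tfrac12z^\top S_uz+O(m^{-1/2}).
\]
Therefore, uniformly over the admissible $u$ and $v$,
\begin{equation}\label{eq:limit}
H(u,v)=\int\exp\bigl(-\|z\|^2-\tfrac12z^\top S_uz-\tfrac12\bar z^\top S_v\bar z\bigr)\,dz+o(1).
\end{equation}

Let $G\sim N(0,S_u)$ and $G'\sim N(0,S_v)$ be independent. The integrand in \eqref{eq:limit} is the expectation of $\exp(-\|z\|^2+\mathrm iG^\top z+\mathrm iG'^\top\bar z)$. The $z$-integral of this function is $e^{-G^\top G'}$, and that of its modulus is $e^{\|G-G'\|^2/4}$. The latter has finite mean because $S_u+S_v\preceq2(1-\varepsilon)I$. By Fubini's theorem and Jensen's inequality, the integral in \eqref{eq:limit} equals $\E e^{-G^\top G'}\ge1$. Thus $H>0$ for large $m$.

\emph{Step 2.} We reduce the general case to Step 1 by scaling rows and columns. For small $x\in\R^q$, define
\[
\Psi_u(x)=\frac{\sum_iu_i/(1+u_i^\top x)}{\sum_i1/(1+u_i^\top x)}
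=\bar u-(S_u-\bar u\bar u^\top)x+O(\|x\|^2),
\]
and define $\Psi_v$ likewise. Since $0\preceq S_u-\bar u\bar u^\top\preceq(1-\varepsilon)I$,
\[
\|\Psi_u(x)\|\le\delta_0+(1-\varepsilon)\|x\|+C\|x\|^2 .
\]
For small $\delta_0$, both maps therefore send the closed ball of radius $2\delta_0/\varepsilon$ into itself. By Brouwer's theorem, there are $x,w$ in this ball with $w=\Psi_u(x)$ and $x=\Psi_v(w)$.

In $\R^{q+1}$, put
\[
\widehat u_i=\frac{(1,u_i)}{1+u_i^\top x},\qquad
\widehat v_j=\frac{(1,v_j)}{1+v_j^\top w},\qquad \omega=\frac1{1+x^\top w}.
\]
All denominators are positive for small $\delta_0$. The mean of the $\widehat u_i$ is proportional to $(1,w)$, and $\widehat u_i^\top(1,x)=1$ for every $i$. So this mean is $\omega(1,w)$. In the same way, $\widehat v_j^\top(1,w)=1$, and the mean of the $\widehat v_j$ is $\omega(1,x)$. The vectors
\[
u_i'=\omega^{-1/2}\{\widehat u_i-\omega(1,w)\},\qquad
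v_j'=\omega^{-1/2}\{\widehat v_j-\omega(1,x)\}
\]
thus have mean zero, and direct multiplication gives $\widehat u_i^\top\widehat v_j=\omega(1+u_i'^\top v_j')$. Consequently,
\[
H(u,v)=\omega^m\prod_i(1+u_i^\top x)\prod_j(1+v_j^\top w)\cdot H(u',v').
\]
The vectors $u_i'$ and $v_j'$ are within $C\delta_0$ of $(0,u_i)$ and $(0,v_j)$. For small $\delta_0$, Step 1 applies to them with parameters $(q+1,B_0+1,\varepsilon/2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sampler}]
Multiply $U_i$ and $\theta$ by $(\alpha/\beta)^{1/4}$, and divide $b_j$ by the same number. This changes neither $H$ nor $Q_\theta$. We may therefore assume that $\alpha=\beta=1-2\varepsilon$ for some $\varepsilon>0$, after enlarging $B_0$. Taking $c_0\le1/B_0$ makes $Q_\theta$ a probability measure.

Let $y\sim\mu$ be independent of the inputs, and write $H=H(U,b(y))$. Successive conditioning in each product gives $\E[H\mid y]=dQ_\theta/d\mu$. Also $\int H\,d\mu=1$, because each $b_j$ is centered. The normalized positive part of $H$ is thus within $2\int H^-d\mu$ of $H$ in $L_1(\mu)$. It follows that the total variation error is at most
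\begin{equation}\label{eq:CS}
\E H^-\le(\E H^2)^{1/2}\,\Pp(H<0)^{1/2}.
\end{equation}

Take $\delta_0$ from Lemma~\ref{lem:positive}, and suppose that $\|\theta\|\le\delta_0/2$. Apply the Azuma--Hoeffding inequality to the entries of the empirical means and second moment matrices of the $U_i$ and the $b_j(y_j)$. Lemma~\ref{lem:positive} then gives $\Pp(H<0)\le Ce^{-c_1m}$, where $C$ and $c_1>0$ do not depend on $\theta$.

To bound $\E H^2$, fix $\zeta\in\mathbb C^q$. Successive conditioning gives
\[
\E\prod_i|1+U_i^\top\zeta|^2\le(1+2\|\theta\|\|\zeta\|+\|\zeta\|^2)^m
\le(1+\|\theta\|)^m(1+\|\zeta\|^2)^m .
\]
Independence and the inequality of arithmetic and geometric means give
\[
\E\prod_j|1+b_j(y_j)^\top\bar\zeta|^2\le(1+\|\zeta\|^2)^m .
\]
Apply Minkowski's inequality to \eqref{eq:integral}, and use \eqref{eq:dirichlet} with $m=0$. This yields
\[
(\E H^2)^{1/2}\le\binom{m+q}q(1+\|\theta\|)^{m/2}.
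\]
If also $\|\theta\|\le c_1/2$, then \eqref{eq:CS} is at most $C\binom{m+q}qe^{-c_1m/4}$. This proves the theorem.
\end{proof}

\subsection{The Aligned Sample}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We treat continuous covariates first. Set $\eta=\epsilon/20$. We choose $L$, then a small number $\delta_1$, and finally $A$. We may assume that $n$ is large, by increasing $C$.

\emph{Step 1.} We pass to a piecewise polynomial model. In each cell, replace $\nu_y$ by its Taylor polynomial $\widetilde\nu_y$ at the center. These polynomials sum to one, and $|\widetilde\nu_y-\nu_y|\le Ch^s$. Define $\widetilde P$ by
\[
d\widetilde P/dP=\widetilde\nu_Y(X)/\nu_Y(X)=1+O(h^s).
\]
This keeps the law of $X$ and the law of $\widehat Y$ given $(X,Y)$. Subadditivity of the squared Hellinger distance gives $\TV(P^n,\widetilde P^n)\le C\sqrt n\,h^s$. Replacing $P$ by $\widetilde P$ thus changes the output law, the target law and the probability of $\mathcal A_n$ by at most this amount. From now on the data are drawn from $\widetilde P$, while $\pi_{\Fh}$ remains defined under $P$.

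\emph{Step 2.} We describe a good event for one cell. Let $\lambda$ be the expected number of units in the cell, so that $\lambda\ge(A/B)\log n$. Let $\pi_0$ be the value of $\pi$ at its center. Then $\pi/\pi_0=1+o(1)$ on the cell, uniformly over cells.

After rescaling the cell to the unit cube, the conditional density of $X$ lies in $[B^{-2},B^2]$. A polynomial basis $\psi_0$ that is orthonormal for this density is therefore bounded by a constant. By Chebyshev's inequality, we can fix $L\ge4B$ so that the Gram matrix of $\psi_0$ in a batch dominates $(1-\eta/2)I$ with probability at least $1-\eta$.

Apply Chernoff bounds to the counts, and Hoeffding's inequality given the counts. Outside an event of probability $Ce^{-c\lambda}$, the Gram matrices of $\psi_0$ over all units and over the selected units of the cell are within $\eta/4$ of $I$ in operator norm, and the following statements hold:
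\begin{enumerate}[label=(\alph*)]
\item $(1-\eta)\pi_0\lambda\le m\le(1+\eta)\pi_0\lambda$ and $(1-3\eta)\lambda/L\le M\le2\lambda/L$;
\item $\|\psi\|\le C$ on the cell, and $m^{-1}\sum_{j\text{ selected}}\psi(X_j)\psi(X_j)^\top\preceq(1+\eta)I$;
\item $\|p-\widetilde\nu(x)\|\le\delta_1$ throughout the cell.
\end{enumerate}
Here $c$ and $C$ do not depend on $A$. By (a),
\begin{equation}\label{eq:tau}
\frac{1-5\eta}{L\pi_0}\le\tau\le1 .
\end{equation}

\emph{Step 3.} We apply Theorem~\ref{thm:sampler}. Condition on all $X_i$ and $D_i^*$, on the pilot, and on $\Fh$. Suppose that $\mathcal A_n$ and (a)--(c) hold. The non-pilot units remain independent.

On the cell, $\sum_y\widetilde\nu_y(x)\varphi(y)$ is a vector of polynomials. Write it as $(\psi(x)^\top\otimes I)\theta$. The constant function and the coordinates of $\varphi$ form an orthonormal basis under $p$, so
\[
\widetilde\nu_y(x)=p_y\bigl[1+\theta^\top\{\psi(x)\otimes\varphi(y)\}\bigr].
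\]
Thus $Q_\theta$ is exactly the conditional law, in the target experiment, of the labels of the selected units. By (c), for small $\delta_1$ we have $p_y\ge1/(2B)$ and $\|\varphi\|\le C$. Orthonormality of $\psi$ gives $\|\theta\|\le C\delta_1$.

Each $Z_i$ has conditional mean $(\psi(X_i)^\top\otimes I)\theta$. Retention of a batch depends only on covariates. So the $\widehat\theta_l$ are independent, bounded by a constant, and exactly unbiased for $\theta$.

For a unit vector $w$, apply \eqref{eq:pseudo} to $f=w^\top\varphi$. Under $P$, the variance of $f(Y)$ given $X$ is at most $\max_y\nu_y(X)/p_y\le1+C\delta_1+o(1)$. Passing to $\widetilde P$ multiplies a conditional variance by at most $1+O(h^s)$. On $\mathcal A_n$, for small $\delta_1$, we obtain
\[
\Var(Z_i\mid X_i)\preceq\frac{(1+\eta)(1-\epsilon)}{\pi_0}I,
\qquad
\Var(\widehat\theta_l)\preceq\frac{(1+\eta)(1-\epsilon)}{(1-\eta)L\pi_0}I .
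\]

For the analysis, extend the list by setting $\widehat\theta_l=\theta$ for $l>M$. The number of successful coins is binomial with mean $(1-\eta)M$. Hence the extension is used with probability at most $e^{-c\lambda}$. Let $\mathcal F_i$ be generated by the first $i$ coins and the estimates that they use. The next unused estimate is fresh given $\mathcal F_{i-1}$, so $\E[U_i\mid\mathcal F_{i-1}]=\theta$. Choose $\delta_1$ so small that $L\|\theta\|^2\le\eta$. Then \eqref{eq:tau} gives $\|U_i\|\le CL$ and
\[
\E[U_iU_i^\top\mid\mathcal F_{i-1}]
\preceq\frac1{1-5\eta}\Bigl\{\frac{(1+\eta)(1-\epsilon)}{1-\eta}+\eta\Bigr\}I
\preceq\frac{1-\epsilon+4\eta}{1-5\eta}I=:\beta I .
\]
By (b), the bound on the $b_j$ holds with $\alpha=1+\eta$. Moreover,
\[
\alpha\beta\le\frac{1-\epsilon+5\eta}{1-5\eta}<1 .
\]
The parameters $q,B_0,\alpha,\beta$ do not depend on $\delta_1$. We may therefore decrease $\delta_1$ until $\|\theta\|\le c_0$. Theorem~\ref{thm:sampler} now shows that the conditional law of the generated labels in the cell is within $Ce^{-c\lambda}$ of $Q_\theta$.

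\emph{Step 4.} We combine the cells. They are conditionally independent, and $(X_i,D_i^*)_{i\le n}$ has exactly its target law. The product of the laws $Q_\theta$ is $\prod_{j\text{ selected}}\widetilde\nu(X_j)$, which depends only on these variables. Summing the errors and integrating, the total error is at most
\[
C\sqrt n\,h^s+Ch^{-d}n^{-cA/B}+\Pp(\mathcal A_n^c).
\]
A sufficiently large $A$ proves (i).

For discrete covariates, take $\widetilde P=P$ and $\psi=1$. There are $k$ cells, each with $\lambda\ge n/(Bk)$, and the $o(1)$ terms above vanish. Steps 2--4 prove (ii) when $n/k$ exceeds a constant. Otherwise the bound is trivial for large $C$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:iid}]
Since $\nu_y\ge1/B$, the Cauchy--Schwarz inequality gives
\[
\{\Fh f(V)-F_0f(V)\}^2\le B\|\Fh(\cdot\mid V)-F_0(\cdot\mid V)\|^2\,\Var\{f(Y)\mid X\}.
\]
Assumption~\ref{as:first} thus implies that $\pi_{\Fh}\to\pi^*$ in probability, in essential supremum norm. For small $\epsilon$ we have $\Pp(\mathcal A_n)\to1$, and (i) follows.

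For (ii), if $r=0$, first discard unlabeled units to make $r$ positive and small enough that the bound on $\kappa$ still holds. Put $n=n_L+n_U$ and $a_0=r/(1+r)$. By continuity of \eqref{eq:rate} in $a$, we can choose $a<a_0$ and a constant $\pi$ with $\kappa a_0<\pi<\operatorname{ess\,inf}\pi^*$.

Draw independent Bernoulli$(a)$ indicators for $n$ positions. Fill the positions with indicator one with labeled units. Fill the other positions with the remaining units, hiding any labels. This is possible except with exponentially small probability, and up to that error it reproduces Assumption~\ref{as:sampling}. Apply (i), and keep the first $\lfloor\kappa n_L\rfloor$ selected units. There are enough of them with probability tending to one.
\end{proof}

\subsection{Lower Bounds}

\begin{lemma}[Guessing Signs]\label{lem:guess}
Let $P_t$, $t\in\{-1,1\}^K$, have a common $X$-marginal, and let $A_1,\dots,A_K$ be disjoint covariate sets. Suppose that the conditional law given $X=x$ depends on $t$ only through $t_l$ when $x\in A_l$, and does not depend on $t$ elsewhere. For two sign vectors that differ only in coordinate $l$, let $\gamma_l$ be the total variation distance between the laws of the observed data. Let $\gamma_l^*$ be the corresponding distance between the target laws. If $\Delta=\sum_l(\gamma_l^*-\gamma_l)>0$, then every sampler has total variation error at least
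\[
\frac{\Delta^2}{9K+\Delta^2}
\]
at some $P_t$.
\end{lemma}

\begin{proof}
Let $t$ be uniform. In either experiment the posterior of $t$ is a product measure, and the posterior of $t_l$ depends only on the units in $A_l$. Let $m_l$ and $m_l^*$ be the posterior means of $t_l$ in the observed and target experiments. Then $\E|m_l|=\gamma_l$. With $\widehat t_l=\operatorname{sign}(m_l^*)$, the target experiment gives $\E t_l\widehat t_l=\gamma_l^*$.

Condition on which units fall in which set. The variables $|m_l|$ are then independent. The conditional mean of each is a nondecreasing function of the number of units in $A_l$, by Jensen's inequality. Nondecreasing functions of distinct multinomial counts have nonpositive covariance \citep{JP}. Hence $\Var(\sum_l|m_l|)\le K$. The same argument applies to $W=\sum_lt_l\widehat t_l$ in the target experiment, so
\[
W=\sum_l\gamma_l^*+\xi^*,\qquad \E\xi^*=0,\qquad \E\xi^{*2}\le K .
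\]

Now apply the rule $\widehat t$ to the output of a sampler. Call the result $\widetilde t$, and put $\widetilde W=\sum_lt_l\widetilde t_l$. Then
\[
\widetilde W\le\sum_l\gamma_l+\xi,\qquad
\xi=\sum_l(|m_l|-\gamma_l)+\sum_l(t_l-m_l)\widetilde t_l .
\]
Given the observed data and the randomization of the sampler, the terms of the last sum are independent and centered, with variances at most one. Thus $\E\xi=0$ and $\E\xi^2\le4K$.

Suppose that the error of the sampler is at most $e_0$ for every $t$. Given $t$, couple its output with a target sample so that they agree with probability at least $1-e_0$. When they agree, $W=\widetilde W$, and so $\xi-\xi^*\ge\Delta$. The variable $\xi-\xi^*$ has mean zero and variance at most $9K$. Cantelli's inequality gives $1-e_0\le9K/(9K+\Delta^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
(i) Use the conditional law $F_0$ of $P$ as a fixed first step. Under $P'\in\mathcal U_\delta(P)$, the function $R_{F_0}^2$ is within $C\delta$ of $\rho^2$. For small $\delta$, Assumption~\ref{as:regular} holds with $2B$ in place of $B$. So Theorem~\ref{thm:main} applies uniformly on $\mathcal U_\delta(P)$.

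(ii) Let $O=(1\{Y=y\}-\nu_y(X))_{y<J}$ and $\overline O=\E[O\mid V]$. Put
\[
\Sigma_x=\Var(O\mid X=x),\qquad
\Gamma_x=\Var(\overline O\mid X=x)+a^{-1}\Var(O-\overline O\mid X=x).
\]
Both matrices have eigenvalues bounded away from zero and infinity. By \eqref{eq:rate}, the largest eigenvalue of $\Sigma_x^{-1}\Gamma_x$ is $1/\pi^*(x)$. Equivalently,
\[
\pi^*(x)=\min_{w\ne0}\frac{w^\top\Gamma_x^{-1}w}{w^\top\Sigma_x^{-1}w}.
\]
By countability, there are a rational vector $w\ne0$ and a number $c_2>0$ such that
\[
\pi(x)\,w^\top\Sigma_x^{-1}w\ge(1+2c_2)\,w^\top\Gamma_x^{-1}w
\]
on a set of positive measure.

Fix $K$, and take $K$ distinct interior Lebesgue density points of this set. Around them choose sufficiently narrow smooth bumps $\chi_1,\dots,\chi_K$ with disjoint supports. After scaling their heights,
\begin{equation}\label{eq:info}
\E[\chi_l^2(X)\,w^\top\Gamma_X^{-1}w]=1,\qquad
\E[\chi_l^2(X)\pi(X)\,w^\top\Sigma_X^{-1}w]\ge1+c_2 .
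\end{equation}

Let $g=w^\top\Gamma_X^{-1}\{\overline O+(O-\overline O)/a\}$. This function is bounded, and
\[
\E[g\mid X]=0,\qquad \E[gO\mid X]=w,\qquad
\E\bigl[ag^2+(1-a)\E[g\mid V]^2\bigm| X\bigr]=w^\top\Gamma_X^{-1}w .
\]
Define $dP_t=\{1+n^{-1/2}\sum_lt_l\chi_l(X)g\}\,dP$. The first $J-1$ class probabilities change by $n^{-1/2}\sum_lt_l\chi_l(x)w$. Hence $P_t\in\mathcal U_\delta(P)$ for large $n$.

The two quantities in \eqref{eq:info} are the Fisher informations for $t_l$ at $t=0$, in the observed and target experiments respectively. By local asymptotic normality \citep[Theorem~7.2]{vdV}, the distance between the laws with $t_l=1$ and $t_l=-1$ tends to $2\Phi(\sqrt{\mathcal I})-1$. Here $\mathcal I$ is the information and $\Phi$ is the standard normal distribution function. Therefore $\liminf_n\Delta\ge c_3K$, with $c_3>0$ independent of $K$. Lemma~\ref{lem:guess} gives
\[
\liminf_n\mathfrak d_n(\delta)\ge\frac{c_3^2K}{9+c_3^2K}.
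\]
Letting $K\to\infty$ proves (ii).

(iii) By continuity, $\pi\ge a+2c_4$ on some cube, for some $c_4>0$. Divide this cube into $K\asymp n$ subcubes $A_l$ of side $h_1\asymp n^{-1/d}$, small enough that $nP_X(A_l)\le c_4$. Let $\chi_l\ge0$ be a rescaled copy of a fixed smooth bump, supported inside $A_l$ and of height $c_5h_1^s$. Keep the law of $V$, and set
\[
F_t(y\mid v)=F_0(y\mid v)+\sum_lt_l\chi_l(x)\bigl(1\{y=1\}-1\{y=2\}\bigr).
\]
For small $c_5$, these laws belong to $\mathcal U_\delta(P)$.

Only labeled units carry information about $t_l$. Subadditivity of total variation gives $\gamma_l\le2an\,\E\chi_l(X)$. In the target experiment, consider the event that exactly one unit in $A_l$ is labeled and that its label is $1$. Its probabilities under the two signs show that
\[
\gamma_l^*\ge2n\,\E[\pi(X)\chi_l(X)]\{1-P_X(A_l)\}^{n-1}
\ge2n(a+2c_4)(1-c_4)\,\E\chi_l(X).
\]
Since $a+2c_4\le1$, we have $(a+2c_4)(1-c_4)\ge a+c_4$. It follows that
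\[
\Delta\ge2c_4n\sum_l\E\chi_l(X)\ge c\,n^{1-s/d},
\qquad \Delta^2/K\ge c\,n^{1-2s/d}.
\]
Lemma~\ref{lem:guess} proves both claims.
\end{proof}

\end{document}
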